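\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\hFDR}{\widehat{\mathrm{FDR}}}
\newcommand{\lfdr}{\mathrm{lfdr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\I}{\mathcal I}

\begin{document}

\title{When Can the Empirical Bayes Normal Means Problem\\ with Correlated Noise Be Solved?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Correlated noise distorts the histogram of a large set of observations in much the same way as true signals do. \citet{sun2018} proposed to separate the two by treating the noise as exchangeable and estimating its realized distribution together with the prior. We determine when this is possible. Let the prior be an unknown sub-Gaussian distribution, and let the correlation matrix be unknown and arbitrary, apart from a lower bound on its smallest eigenvalue. We show that the minimax regret against the Bayes rule tends to zero \emph{if and only if} $V=\sum_j(s_j-\bar s)^2\to\infty$, where $s_j$ are the known standard deviations. No sparsity, factor structure or bound on the largest eigenvalue is needed. For unimodal priors and evenly spread $s_j$, the optimal regret in probability is $1/V$ up to logarithmic factors. A nearly parametric rate is thus attainable even when the usual effective sample size stays bounded. When $V\to\infty$ we also obtain control of the realized false discovery proportion, uniformly over the correlations.
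\end{abstract}

\section{Introduction}\label{sec:intro}

In the Normal Means problem one observes
\begin{equation}\label{eq:model}
X_j=\theta_j+s_jZ_j,\qquad Z_j\sim N(0,1),\qquad j=1,\dots,p,
\end{equation}
with known standard deviations $s_j$, and wants to learn the means $\theta_j$. Empirical Bayes (EB) methods regard the means as independent and identically distributed (iid) draws from an unknown prior $g$, and try to imitate a statistician who knows $g$. For independent noise this can be done with nearly parametric error \citep{zhang1997,jiang2009}.

Pervasive correlation changes the picture. The histogram of $Z$ then remains random however large $p$ is, and a method that takes it to be $N(0,1)$ mistakes the difference for signal \citep{efron2007,schwartzman2010}. \citet{sun2018} proposed a remedy: assume that $Z$ is exchangeable, treat it as an iid sample from a realized noise distribution $f$, and estimate $f$ along with $g$. Their method, \texttt{cashr}, rests on the premise that signal and correlation can be told apart. They supported this premise with experiments, and noted the absence of a guarantee for the false discovery rate (FDR). The premise is far from obvious, since one sees a single vector and both factors of a convolution are unknown.

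In this paper we show that the answer is governed by one observable number,
\[
V:=\sum_{j=1}^p(s_j-\bar s)^2,\qquad \bar s:=\frac1p\sum_{j=1}^ps_j .
\]
Under the assumptions of Section~\ref{sec:model} we prove the following.
\begin{enumerate}
\item If $V\to\infty$, then $g$ and $f$ can be estimated consistently, uniformly over \emph{all} correlation matrices. If the smallest eigenvalue is bounded away from zero, then $f$ and the posterior means can be estimated at a rate polynomial in $V$.
\item If $V$ stays bounded, no method is uniformly consistent for $g$, for the null proportion, or for the posterior means.
\item For unimodal priors and evenly spread $s_j$, the optimal regret in probability is $1/V$ up to logarithms. An explicit estimator attains it.
\item If $V\to\infty$, the realized false discovery proportion (FDP) of any discovery set of non-vanishing relative size can be estimated consistently. Thresholding these estimates keeps the FDP near its nominal level in the data set at hand.
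\end{enumerate}

Section~\ref{sec:background} reviews earlier work and explains the mechanism. Section~\ref{sec:method} gives the model and the estimators, Section~\ref{sec:results} states the theorems, and Section~\ref{sec:disc} discusses their scope. The proofs are in the Appendix.

\section{Motivation and Background}\label{sec:background}

\subsection{Existing guarantees do not cover pervasive unknown correlation}

The strongest general result we know is due to \citet{han2026}, who extend \citet{chen2026}. They analyze the maximum likelihood estimate of $g$ that ignores the correlation matrix $\Sigma$. It behaves as if the sample size were $p/\lambda_{\max}(\Sigma)$, and without further structure this is minimax up to logarithms. In the situations that motivated \citet{sun2018}, however, $\lambda_{\max}(\Sigma)$ is of order $p$, so this effective sample size is bounded. Our theorems show that exchangeability and unequal $s_j$ together remove that barrier, and that neither does so alone.

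In multiple testing, the Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests \citep{dobriban2026,lei2026}. The realized FDP can be estimated when $\Sigma$ is known and signals are sparse \citep{fan2012}. \citet{sun2026} reports that \texttt{cashr} tracks it well in simulations with $\Sigma$ unknown. Theory for the empirical null mostly concerns a Gaussian null with unknown mean and variance \citep{jin2007,roquain2022,kotekal2024}. Here $f$ is nonparametric and there need not be any null effects at all.

\subsection{Unequal standard deviations separate signal from noise}\label{sec:mechanism}

Suppose the noise is perfectly correlated, so that $X_j=\theta_j+s_jW$ for one variable $W$. If the $s_j$ are equal, $W$ is confounded with the location of $g$. If they are not, $W$ is the slope in a regression of $X$ on $s$, and least squares estimates it with variance $\var(\theta_1)/V$.

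The same thing happens for whole distributions. If $\theta\sim g$ and $Z\sim f$ are independent, with characteristic functions $G$ and $F$, then $\theta+sZ$ has characteristic function $G(t)F(st)$. Only the second factor moves with $s$. This source of identification is known in random coefficient regression \citep{beran1992} and in deconvolution with two noise levels \citep{belomestny2003,meister2010}. Those papers, which concern independent errors, are the closest precedents for our Theorem~\ref{thm:deconv}. We need a stability bound that tolerates zeros of $G$ and $F$ and remains valid as the noise levels merge (Lemma~\ref{lem:stability}).

The posterior mean can also be read off directly. Let $f$ have a smooth density, put $f_s(x):=f(x/s)/s$, and let $H(x,s)$ and $h(x,s)$ be the CDF and density of $\theta+sZ$. Differentiation gives $\partial_sH=-s^{-1}\int(x-\theta)f_s(x-\theta)\,dg(\theta)$, so
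\begin{equation}\label{eq:tweedie}
E[\theta\mid \theta+sZ=x]=x+s\,\frac{\partial_sH(x,s)}{h(x,s)} .
\end{equation}
For $f=N(0,1)$ this is Tweedie's formula, by the heat equation. In general it requires no knowledge of $f$. It is a form of the identity for derivatives of quantiles in \citet{gourieroux2000} and \citet{hoderlein2007}.

\subsection{Correlated Gaussian noise leaves no gaps}

Formula \eqref{eq:tweedie} divides a derivative of a CDF by a density, so it is hard to estimate in a deep valley of $h$. The next fact shows that correlation is unlikely to create such valleys. It is the key to our sharp rate.

\begin{proposition}\label{prop:gap}
Let $U_{(1)}\ge\dots\ge U_{(p)}$ be the order statistics of any centered Gaussian vector with variances at most one. If $2k\le p$, then
\[
E\,U_{(k)}\le\max\{E\,U_{(2k)},0\}+13 .
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

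\section{Empirical Bayes with Exchangeable Correlated Noise}\label{sec:method}

\subsection{The model}\label{sec:model}

Fix $B>0$, $S>1$ and $\tau\in[0,1)$, and let $p\ge3$. We make two assumptions in \eqref{eq:model}.
\begin{itemize}
\item[(A1)] The $s_j$ are known numbers in $[1,S]$. The $\theta_j$ are iid from $g$ and independent of $Z$, where
\[
g\in\mathcal G:=\Big\{g:\int e^{\theta^2/B^2}dg(\theta)\le2\Big\}.
\]
\item[(A2)] $Z$ is a $N(0,\Sigma)$ vector whose coordinates have been put in an independent, uniformly random order. Here $\Sigma$ is an unknown correlation matrix with $\lambda_{\min}(\Sigma)\ge\tau^2$.
\end{itemize}
Assumption (A2) is the exchangeability assumption of \citet{sun2018}, for Gaussian noise. It says that the correlation pattern is unrelated to the standard deviations. For example, let $Z\sim N(0,\Sigma)$ with no reordering, and let the $s_j$ be iid, continuous and independent of $(\theta,Z)$. After sorting the observations by $s_j$, (A2) holds conditionally on the sorted values.

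We may write
\[
Z_j=U_{\sigma(j)}+\tau\varepsilon_j ,
\]
where $U\sim N(0,\Sigma-\tau^2I)$, $\sigma$ is a uniform permutation, $\varepsilon\sim N(0,I)$, and the three are independent. The \emph{realized noise distribution} is
\[
f:=\mu*N(0,\tau^2),\qquad \mu:=\frac1p\sum_{i=1}^p\delta_{U_i}.
\]
It is the law of each $Z_j$ given $U$. For $\tau=0$ it is the empirical distribution of $Z$. From now on $G,F,H,h$ refer to $g$ and this $f$.

Throughout, $c,C,\kappa$ are positive constants that depend only on $B,S,\tau$ and may change between occurrences. The estimators and all upper bounds in terms of $V$ are stated for $V\ge C$.

\citet{sun2018} motivated treating $Z$ as iid from $f$ by de Finetti's theorem. The approximation is in fact accurate for the entire finite vector.

\begin{proposition}\label{prop:definetti}
Let $\tau>0$. Let $P$ be the law of $(U,\theta,Z)$, and let $Q$ be the law obtained by drawing $Z_1,\dots,Z_p$ iid from $f$ given $(U,\theta)$. Then $\KL(P\|Q)\le C(\log p)^{3/2}$.
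\end{proposition}
\begin{proof}
See Appendix~\ref{app:definetti}.
\end{proof}

Bounds of this kind, in the stronger $\chi^2$ divergence, are due to \citet{han2024}; see also \citet{greenshtein2009}. We include a short proof, in the manner of \citet{stam1978}, of the version we need.

Our benchmark is the Bayes rule $\theta^*:=E[\theta\mid X]$. It uses $g$, $\Sigma$ and the whole vector $X$, but not the unobserved order $\sigma$. The regret of an estimator $\tilde\theta$ is its excess posterior risk,
\[
\Reg(\tilde\theta):=\frac1pE\big[\|\tilde\theta-\theta\|^2-\|\theta^*-\theta\|^2\mid X\big]=\frac1p\|\tilde\theta-\theta^*\|^2 .
\]

\subsection{Fitting the model}

Put $\ell:=\log V$, $m:=\lceil\ell\rceil$ and $R:=\sqrt{a\ell}$, where $a=a(B,S)>0$ is a sufficiently small constant. Define
\[
K(\nu):=\int e^{u^2/4}d\nu(u),\qquad \mathcal F:=\{\nu*N(0,\tau^2):K(\nu)\le e^{R^2}\}.
\]
Let $\Pi$ be the orthogonal projection of $\mathbb C^p$ onto the vectors $(q(s_1),\dots,q(s_p))$, where $q$ is a polynomial of degree less than $m$. We let $(\hat g,\hat f)$ minimize
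\begin{equation}\label{eq:fit}
\mathcal D(\tilde g,\tilde f):=\int_{-R}^R\Big\|\Pi\big(e^{itX_j}-\tilde G(t)\tilde F(s_jt)\big)_{j\le p}\Big\|^2dt
\end{equation}
over $\mathcal G\times\mathcal F$, capital letters denoting characteristic functions. Both sets are weakly compact and $\mathcal D$ is continuous, so a measurable minimizer exists. This is a minimum distance method in the spirit of \citet{beran1994}. Like \texttt{cashr}, it is a biconvex problem.

\subsection{Posterior calculations}\label{sec:posterior}

Let $\tau>0$, and write $[y]_\ell$ for $y$ truncated to $[-\ell,\ell]$. Put $b(x,s):=\int\theta f_s(x-\theta)\,dg(\theta)$, and let $\hat h,\hat b$ be the versions of $h,b$ computed from $(\hat g,\hat f)$. We estimate the means, the null proportion $\pi_0:=g(\{0\})$ and the local false discovery rates by
\[
\hat\theta_j:=\Big[\frac{\hat b(X_j,s_j)}{\hat h(X_j,s_j)}\Big]_\ell,\qquad
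\hat\pi_0:=\int\Big(\frac{\sin(R\theta/2)}{R\theta/2}\Big)^2d\hat g(\theta),\qquad
\widehat\lfdr_j:=\min\Big\{1,\frac{\hat\pi_0\hat f_{s_j}(X_j)}{\hat h(X_j,s_j)}\Big\}.
\]

A second estimator uses \eqref{eq:tweedie} and needs no optimization. Let $I$ be the smallest interval containing all $s_j$, and let $\delta>0$ be its length. Call the $s_j$ \emph{evenly spread} if every subinterval of $I$ of length $\delta/\sqrt p$ contains at least $c_0\sqrt p$ of them, for a fixed $c_0>0$. This holds with probability tending to one for iid draws from a density that is supported on an interval and bounded below there. The length $\delta$ may shrink with $p$.

For $s\in I$ choose an interval $I_s\subset I$ of length $\delta/\ell^2$ containing $s$. Let $q_0,\dots,q_{m-1}$ be polynomials of degree less than $m$, orthonormal for summation over $\{i:s_i\in I_s\}$. For such $i$ put
\[
w_i:=\sum_kq_k(s)q_k(s_i),\qquad w_i':=\sum_kq_k'(s)q_k(s_i),
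\]
and put $w_i=w_i'=0$ otherwise. These are the local polynomial regression weights for a value and a derivative. Let $\psi(y):=\ell^2\sum_{k<m}L_k(0)L_k(\ell^2y)$ for $|y|\le\ell^{-2}$, and $\psi(y):=0$ otherwise, where $L_k$ are the orthonormal Legendre polynomials on $[-1,1]$. With $\I$ denoting an indicator, we estimate $H$, $D:=\partial_sH$ and $h$ at $(x,s)$ by
\[
\check H:=\sum_iw_i\I(X_i\le x),\qquad \check D:=\sum_iw_i'\I(X_i\le x),\qquad \check h:=\sum_iw_i\psi(X_i-x).
\]
The resulting estimator, which uses neither $B$ nor $\tau$, is
\[
\check\theta_j:=X_j+s_j\Big[\frac{\check D(X_j,s_j)}{\max\{\check h(X_j,s_j),0\}+1/V}\Big]_\ell .
\]

\section{Theoretical Results}\label{sec:results}

\subsection{The problem is solvable exactly when $V\to\infty$}

The first two theorems hold for every $g$, $\Sigma$ and $s$ satisfying (A1) and (A2). Let $d_W$ denote the $1$-Wasserstein distance.

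\begin{theorem}\label{thm:deconv}
For every $\tau\in[0,1)$,
\[
E\big[d_W(\hat g,g)+d_W(\hat f,f)\big]\le\frac{C}{\sqrt{\log V}} .
\]
If $\tau>0$, then also $E\sup_x|\hat f(x)-f(x)|\le CV^{-\kappa}$.
\end{theorem}

\begin{theorem}\label{thm:regret}
If $\tau>0$, then $E\,\Reg(\hat\theta)\le CV^{-\kappa}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:upper} for both theorems.
\end{proof}

With $\tau=0$, Theorem~\ref{thm:deconv} covers every correlation matrix, singular or not. When $V$ grows like a power of $p$, its rate for $g$ is the familiar one for deconvolution with \emph{independent} Gaussian noise \citep{dedecker2013}.

\begin{theorem}\label{thm:lower}
Let $\tau\in[0,1)$ and let $s\in[1,S]^p$ be arbitrary. For any estimators $\tilde\theta,\tilde g,\tilde\pi_0$, with suprema over $(g,\Sigma)$ satisfying (A1) and (A2),
\begin{align}
\sup\Pr\big(\Reg(\tilde\theta)\ge c/(1+V)\big)&\ge0.4,\label{eq:low1}\\
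\sup\Pr\big(d_W(\tilde g,g)\ge c/\sqrt{1+V}\big)&\ge0.4,\label{eq:low2}\\
\sup\Pr\big(|\tilde\pi_0-\pi_0|\ge0.1\big)&\ge ce^{-CV}.\label{eq:low3}
\end{align}
Centered Gaussian priors suffice for \eqref{eq:low1} and \eqref{eq:low2}. Priors with $\pi_0\ge0.7$ and non-null effects in $[B/2,B]$ suffice for \eqref{eq:low3}. If the random reordering is removed from (A2), then \eqref{eq:low1} and \eqref{eq:low2} hold with $V$ replaced by $0$, whatever $s$ is.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

Together, Theorems~\ref{thm:regret} and~\ref{thm:lower} give our main conclusion. For fixed $\tau>0$, along any sequence of problems,
\[
\inf_{\tilde\theta}\ \sup_{g,\Sigma}\ E\,\Reg(\tilde\theta)\to0
\qquad\Longleftrightarrow\qquad
\sum_{j=1}^p(s_j-\bar s)^2\to\infty .
\]

\subsection{The optimal regret is $1/V$ up to logarithms}

Call $g$ unimodal if its CDF is convex to the left of some point and concave to the right. An atom at the mode is allowed, so the scale mixtures of \citet{sun2018} are unimodal.

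\begin{theorem}\label{thm:sharp}
Let $\tau>0$, let the $s_j$ be evenly spread, and let $g\in\mathcal G$ be unimodal or supported in $[-B,B]$. For every $\Sigma$ in (A2) and every $\eta\in(0,1/2)$,
\[
\Pr\Big(\Reg(\check\theta)>\frac{(\eta^{-1}\log V)^C}{V}\Big)\le\eta ,
\]
where the constants may also depend on $c_0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

This matches \eqref{eq:low1} up to a power of $\log V$. If $\delta$ is fixed, then $V$ is of order $p$ and the regret is $(\log p)^C/p$ in probability. Up to logarithms, this is the rate for independent noise.

\subsection{The realized FDP can be controlled}

For $\Gamma\subseteq\{1,\dots,p\}$, let $\FDP(\Gamma)$ and $\hFDR(\Gamma)$ be the averages over $\Gamma$ of $\I(\theta_j=0)$ and of $\widehat\lfdr_j$. Both are zero if $\Gamma$ is empty. Put
\[
d_V(g):=\int_{\theta\ne0}\min\{1,4/(R\theta)^2\}\,dg(\theta).
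\]
This measures the non-null effects that are very close to zero. It tends to zero as $V\to\infty$ for each fixed $g$.

\begin{theorem}\label{thm:fdp}
Let $\tau>0$. For any discovery set $\Gamma$ computed from $X$, even by a rule that knows $g$ and $\Sigma$,
\[
E\Big[\frac{|\Gamma|}p\big(\FDP(\Gamma)-\hFDR(\Gamma)\big)_+\Big]\le CV^{-\kappa},\qquad
E\Big[\frac{|\Gamma|}p\big|\FDP(\Gamma)-\hFDR(\Gamma)\big|\Big]\le CV^{-\kappa}+d_V(g).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

Let $\hat\Gamma$ be the $q$-value rule: take the hypotheses in increasing order of $\widehat\lfdr_j$ for as long as $\hFDR\le\alpha$. Every set with more elements has $\hFDR>\alpha$. If $0<|\hat\Gamma|<p$, then $\hFDR(\hat\Gamma)\ge\alpha-1/|\hat\Gamma|$. Markov's inequality therefore gives three consequences, all uniform in $\Sigma$.
\begin{enumerate}
\item \emph{Control.} Let $\epsilon=V^{-\kappa/3}$, and report $\hat\Gamma$ only if $|\hat\Gamma|\ge\epsilon p$. Then $\Pr(\FDP>\alpha+\epsilon)\le C\epsilon$, and the FDR is at most $\alpha+C\epsilon$, for all $g\in\mathcal G$.
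\item \emph{Calibration.} For fixed $g$ and $\epsilon>0$, as $V\to\infty$,
\[
\Pr\big(\epsilon p\le|\hat\Gamma|<p,\ |\FDP(\hat\Gamma)-\alpha|>\epsilon\big)\to0 .
\]
\item \emph{Optimality.} In the same limit, every competing rule $\Gamma$ satisfies
\[
\Pr\big(|\Gamma|>\max\{|\hat\Gamma|,\epsilon p\},\ \FDP(\Gamma)\le\alpha-\epsilon\big)\to0 .
\]
\end{enumerate}

\section{Discussion}\label{sec:disc}

We have shown that the program of \citet{sun2018} can be carried out nonparametrically, without estimating a single correlation, and have found the exact condition under which it can. For general priors the necessary information lies in the variation of the standard deviations. An analysis that keeps only the $z$-scores discards it. The condition is a minimax one, and much narrower families of priors may be identifiable with equal $s_j$.

The modeling assumptions matter. Our methods attribute every change of the data distribution with $s$ to the scaling of the noise. They can be misled if effect sizes or correlation patterns depend on $s_j$. The last part of Theorem~\ref{thm:lower} shows that no method is immune to the second kind of dependence.

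Some questions remain open. We have analyzed our own estimators, and not the ten-term penalized likelihood used in the \texttt{cashr} software. The exponent $\kappa$ from our proofs is small, and we do not know the best one for designs with only a few distinct $s_j$. Finally, Theorem~\ref{thm:fdp} is uninformative for sets with fewer than $pV^{-\kappa}$ discoveries, which depend on the extreme tail of $f$.

\section*{Appendix}
\appendix
\numberwithin{equation}{section}

\section{Comparison with conditionally independent noise}\label{app:definetti}

We use the following facts throughout. First, $V\le S^2p$ and $E\,K(\mu)\le\sqrt2$. Second, let $A$ be $\theta_j$, $Z_j$, $X_j$ or a conditional expectation of one of them. Jensen's inequality gives $Ee^{cA^2}\le2$, and so
\begin{equation}\label{eq:tails}
E\big[(1+A^2)\,\I(|A|>\ell)\big]\le V^{-2}.
\end{equation}
For Hoeffding's lemma, the Efron--Stein inequality and Gaussian concentration, see \citet{boucheron2013}.

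\begin{lemma}\label{lem:var}
Let $\sigma$ be a uniform permutation of $n\ge2$ items. Given $\sigma$, let $A_1,\dots,A_n$ be independent complex variables, with the law of $A_i$ depending only on $(i,\sigma(i))$. Then $\var(\sum_iA_i)\le2\sum_iE|A_i|^2$.
\end{lemma}
\begin{proof}
Let $a_{ik}:=E[A_i\mid\sigma(i)=k]$. By \citet{hoeffding1951}, the variance of $\sum_ia_{i\sigma(i)}$ is $(n-1)^{-1}$ times the squared Frobenius norm of the doubly centered array. It is therefore at most $2\sum_iE|a_{i\sigma(i)}|^2$. Now add $\sum_iE\var(A_i\mid\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:definetti}]
Condition on $U$, and let $\varphi_i$ be the density of $N(U_i,\tau^2)$. Given $\sigma(i)$ and $Z_i$ for all $i<j$, the density $f^{j}$ of $Z_j$ is the average of the $n=p-j+1$ unused $\varphi_i$. These form a simple random sample, so
\[
E\big(f^j(x)-f(x)\big)^2\le\frac1{np}\sum_i\varphi_i(x)^2\le\frac1nf(x)\max_i\varphi_i(x).
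\]
By the chain rule, convexity and $\KL\le\chi^2$, the divergence given $U$ is at most
\[
\sum_jE\int\frac{(f^j-f)^2}{f}\le\sum_{n=1}^p\frac1n\int\max_i\varphi_i\le(1+\log p)\Big(1+\frac{\max_i|U_i|}{\tau}\Big).
\]
Finally, $E\max_i|U_i|\le\sqrt{2\log(2p)}$.
\end{proof}

Define $\theta^\dagger:=E[\theta\mid X,U]$ and
\[
\theta_j^\circ:=E[\theta_j\mid X_j,U]=\frac{b(X_j,s_j)}{h(X_j,s_j)},\qquad
\lfdr_j^\circ:=\Pr(\theta_j=0\mid X_j,U)=\frac{\pi_0f_{s_j}(X_j)}{h(X_j,s_j)}.
\]

\begin{lemma}\label{lem:oracle}
Let $\tau>0$. For any estimator $\tilde\theta$ and any index set $\Gamma$ computed from $X$,
\begin{align}
\frac1pE\sum_{j\in\Gamma}(\tilde\theta_j-\theta_j^*)^2&\le\frac2pE\sum_{j\in\Gamma}(\tilde\theta_j-\theta_j^\circ)^2+\frac{C\ell^{5/2}}V,\label{eq:oracle1}\\
\frac1pE\Big|\sum_{j\in\Gamma}\big(\I(\theta_j=0)-\lfdr_j^\circ\big)\Big|&\le\frac{C\ell^{3/4}}{\sqrt V}.\label{eq:oracle2}
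\end{align}
\end{lemma}
\begin{proof}
We use the Donsker--Varadhan inequality $E_PT\le\KL(P\|Q)+\log E_Qe^T$. The triple $(U,\theta_j,X_j)$ has the same law under $P$ and $Q$. Under $Q$, given $(X,U)$, the $\theta_j$ are independent, and each has its conditional law given $(X_j,U)$.

Let $\vartheta$ be $\theta$ truncated coordinatewise at $\pm L$, with $L=C\sqrt{\log p}$ chosen so that $E\|\theta-\vartheta\|^2\le1$. Define $\vartheta^\dagger,\vartheta^\circ$ as for $\theta$, and put $\Delta:=\vartheta^\dagger-\vartheta^\circ$. For
\[
T:=L^{-2}\big(\langle\Delta,\vartheta-\vartheta^\circ\rangle-\|\Delta\|^2/2\big),
\]
Hoeffding's lemma gives $E_Qe^T\le1$, while $E_PT=E\|\Delta\|^2/(2L^2)$. Conditional expectations are contractions in $L^2$, so Proposition~\ref{prop:definetti} yields $E\|\theta^\dagger-\theta^\circ\|^2\le C(\log p)^{5/2}$. Since $\theta^*=E[\theta^\dagger\mid X]$, replacing $\theta^*$ by $\theta^\dagger$ can only increase the left side of \eqref{eq:oracle1}. As $(\log p)^{5/2}/p\le C\ell^{5/2}/V$, this proves \eqref{eq:oracle1}.

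Let $A$ be the sum in \eqref{eq:oracle2}. Under $Q$, given $(X,U)$, it is sub-Gaussian with variance proxy $p/4$, so $E_Qe^{A^2/p}\le\sqrt2$. Thus $E_PA^2\le Cp(\log p)^{3/2}$, which gives \eqref{eq:oracle2}.
\end{proof}

\section{Stability of the factorization}\label{app:stability}

In this section all constants are absolute. Suppose $\Psi$ is entire, $|\Psi|\le M$ on $|z|\le2$, and $\|\Psi\|_{L^2(J)}\le\epsilon$ on a segment $J$ of length one centered at $0$. Then, for some $\beta\in(0,1)$,
\begin{equation}\label{eq:propagate}
\sup_{|z|\le1}|\Psi(z)|\le CM^{1-\beta}\epsilon^\beta .
\end{equation}
To see this, take $M=1$. Then $|\Psi'|\le1$ on $J$, so $A:=\sup_J|\Psi|$ satisfies $A^3/8\le\epsilon^2$. The two-constants theorem \citep{ransford1995} gives $|\Psi(z)|\le A^{\omega(z)}$, where $\omega$ is the harmonic measure of $J$ in $\{|z|<2\}\setminus J$. This $\omega$ is bounded below on $|z|\le1$.

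\begin{lemma}\label{lem:stability}
Let $G,F,\tilde G,\tilde F$ be entire functions, equal to $1$ at $0$ and bounded by $M\ge2$ on $|z|\le4$. Put $e_\lambda(z):=\tilde G(z)\tilde F(\lambda z)-G(z)F(\lambda z)$. Suppose that, for some $\lambda\in(0,1)$ and $\epsilon>0$, both $e_1$ and $e_\lambda$ have norm at most $(1-\lambda)\epsilon$ in $L^2[-\frac12,\frac12]$. Then
\[
\sup_{|z|\le1}\big(|\tilde G-G|+|\tilde F-F|\big)\le M^C\epsilon^{\beta^2}.
\]
\end{lemma}
\begin{proof}
We first find a diameter of the unit disc on which $G$ and $F$ are not small. Let $z_1,\dots,z_n$ be the zeros of $GF$ in $|z|<2$. Jensen's formula gives $2^n\le M^2$. Let
\[
\mathcal B(z):=\prod_k\frac{2(z-z_k)}{4-\bar z_kz}.
\]
On $|z|<2$ the function $GF/\mathcal B$ has no zeros and is bounded by $M^2$. Its modulus at $0$ is $1/|\mathcal B(0)|\ge1$. Hence $\prod_k(|z_k|/2)=|\mathcal B(0)|\ge M^{-2}$, and Harnack's inequality gives $|GF/\mathcal B|\ge M^{-4}$ on $|z|\le1$.

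On the diameter with direction $\phi$ we have $|z-z_k|\ge|z_k||\sin(\phi-\arg z_k)|$. The average of $\log|\sin|$ is $-\log2$, so for some $\phi$ the product of these sines is at least $2^{-n}$ in modulus. On that diameter, which we call $J_0$, we get $|\mathcal B|\ge M^{-2}3^{-n}\ge M^{-6}$. Thus
\begin{equation}\label{eq:diameter}
|G|\ge M^{-11}\quad\text{and}\quad|F|\ge M^{-11}\qquad\text{on }J_0 .
\end{equation}

Next consider the entire function
\[
\Psi(z):=\frac{\tilde F(z)F(\lambda z)-F(z)\tilde F(\lambda z)}{(1-\lambda)z}.
\]
On $|z|\le2$ we have $|F'|,|\tilde F'|\le M/2$, so $|\Psi|\le M^2$ there, whatever $\lambda$ is. Also
\[
(1-\lambda)\,zG(z)\Psi(z)=\tilde F(\lambda z)e_1(z)-\tilde F(z)e_\lambda(z).
\]
Apply \eqref{eq:propagate} to $zG\Psi$, and then the maximum principle to $G\Psi$. This gives $|G\Psi|\le M^C\epsilon^\beta$ on the unit disc. By \eqref{eq:diameter}, the ratio $r:=\tilde F/F$ satisfies
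\[
|r(z)-r(\lambda z)|=\frac{(1-\lambda)|z\Psi(z)|}{|F(z)F(\lambda z)|}\le(1-\lambda)|z|M^C\epsilon^\beta,\qquad z\in J_0 .
\]
Summing along $z,\lambda z,\lambda^2z,\dots$ cancels the factor $1-\lambda$. Since $r(0)=1$, we obtain $|\tilde F-F|\le M^C\epsilon^\beta$ on $J_0$.

By \eqref{eq:propagate}, $|e_1|\le M^C\epsilon^\beta$ on $J_0$. The identity $F(\tilde G-G)=e_1-\tilde G(\tilde F-F)$ and \eqref{eq:diameter} give a bound of the same form for $\tilde G-G$. Finally, apply \eqref{eq:propagate} to both differences, using the middle half of $J_0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:deconv}, \ref{thm:regret} and \ref{thm:fdp}}\label{app:upper}

\begin{lemma}\label{lem:fourier}
If $a$ is small enough, there is an event $\mathcal A$ of probability at least $1-2V^{-a}$ on which $f\in\mathcal F$ and $|\hat G-G|+|\hat F-F|\le V^{-c}$ on the complex disc $|z|\le2R$.
\end{lemma}
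\begin{proof}
The constants $C$ in this proof do not depend on $a$. We have $E[e^{itX_j}\mid U]=G(t)F(s_jt)$. Applying Lemma~\ref{lem:var} along an orthonormal basis of the range of $\Pi$ gives $E\,\mathcal D(g,f)\le4Rm$. Let
\[
\mathcal A:=\{K(\mu)\le e^{R^2},\ \mathcal D(g,f)\le\sqrt V\}.
\]
For $a<1/2$, Markov's inequality gives the stated probability. We now work on $\mathcal A$.

The inequalities $|zu|\le u^2/4+|z|^2$ and $|z\theta|\le\theta^2/B^2+B^2|z|^2/4$ show that $G,F,\hat G,\hat F$ are entire and bounded by $\exp\{C(R^2+|z|^2)\}$. Put $e(t,s):=\hat G(t)\hat F(st)-G(t)F(st)$, and let $\mathbf e(t)$ be the vector with entries $e(t,s_j)$. By the definition of the estimator,
\[
\int_{-R}^R\|\Pi\mathbf e(t)\|^2dt\le4\sqrt V.
\]
For $|t|\le R$ and complex $s$ with $|s-\bar s|\le3S$, we have $|e(t,s)|\le V^{Ca}$. By Cauchy's estimates, the Taylor polynomial of degree $m-1$ at $\bar s$ approximates $e(t,s_j)$ within $C|s_j-\bar s|V^{Ca}3^{-m}$. For small $a$ this gives $\|(I-\Pi)\mathbf e(t)\|^2\le C$. Therefore
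\[
\sum_j\xi_j\le5\sqrt V,\qquad\text{where }\xi_j:=\int_{-R}^R|e(t,s_j)|^2dt .
\]
Now $\sum_{i,j}(\xi_i+\xi_j)\le10p\sqrt V$, while $\sum_{i,j}(s_i-s_j)^2=2pV$. So some pair with $s_i<s_j$ has
\[
\xi_i+\xi_j\le5V^{-1/2}(s_j-s_i)^2 .
\]
Apply Lemma~\ref{lem:stability} to $G(2Rz)$, $F(2Rs_jz)$ and their estimates, with $\lambda=s_i/s_j$, $\epsilon=CV^{-1/4}$ and $M=V^{Ca}$. The resulting bound is at most $V^{-\beta^2/8}$ when $a$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deconv}]
Let $k$ be the probability density proportional to $(\sin(x/4)/x)^4$, and put $k_R(x):=Rk(Rx)$. The characteristic function of $k_R$ vanishes outside $[-R,R]$. Let $(\nu,\hat\nu)$ be $(g,\hat g)$ or $(f,\hat f)$. Then
\[
d_W(\hat\nu,\nu)\le\frac CR+\int|x|\,\big|(\hat\nu-\nu)*k_R(x)\big|\,dx .
\]
On $\mathcal A$, Fourier inversion gives $|(\hat\nu-\nu)*k_R|\le RV^{-c}$. Members of $\mathcal G$ and $\mathcal F$ have second moments at most $C\ell$. Splitting the integral at $|x|=V^{c/3}$ therefore bounds it by $C\ell V^{-c/3}$. Since $E\,d_W^2(\hat\nu,\nu)\le C\ell$, the complement of $\mathcal A$ contributes at most $C\sqrt\ell\,V^{-a/2}$. This proves the first claim.

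Now let $\tau>0$. The Fourier transforms of $f_s$, $h(\cdot,s)$ and $b(\cdot,s)$ are $F(st)$, $G(t)F(st)$ and $-iG'(t)F(st)$. On $\mathcal A$ each is estimated within $CV^{-c}$ for $|t|\le R/S$, using Cauchy's estimate for $\hat G'-G'$. Each of them, and its estimate, is at most $Ce^{-\tau^2t^2/2}$ in modulus for all real $t$. Inversion gives, on $\mathcal A$,
\begin{equation}\label{eq:sup}
\sup_{x,\ s\in[1,S]}\big(|\hat f_s-f_s|+|\hat h-h|+|\hat b-b|\big)\le\epsilon:=V^{-c}.
\end{equation}
Both $f$ and $\hat f$ are always bounded by $1/\tau$, so the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
Let $\mathcal A_j:=\mathcal A\cap\{h(X_j,s_j)\ge\sqrt\epsilon,\ |\theta_j^\circ|\le\ell\}$. Given $U$, the density of $X_j$ is $h(\cdot,s_j)$. Hence
\[
\Pr\big(h(X_j,s_j)<\sqrt\epsilon,\ |X_j|\le\ell\big)\le2\ell\sqrt\epsilon,
\]
and \eqref{eq:tails} gives $\Pr(\mathcal A_j^c)\le V^{-c}$. On $\mathcal A_j$, \eqref{eq:sup} gives
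\[
|\hat\theta_j-\theta_j^\circ|\le|\hat b-\theta_j^\circ\hat h|/\hat h\le2(1+\ell)\sqrt\epsilon .
\]
Also $E(\hat\theta_j-\theta_j^\circ)^4\le C\ell^4$. By the Cauchy--Schwarz inequality, $E(\hat\theta_j-\theta_j^\circ)^2\le CV^{-\kappa}$. Now apply \eqref{eq:oracle1} with $\Gamma=\{1,\dots,p\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdp}]
Define $\bar\pi_0$ like $\hat\pi_0$, with $g$ in place of $\hat g$. Then $0\le\bar\pi_0-\pi_0\le d_V(g)$. Since $\bar\pi_0=R^{-1}\int_{-R}^R(1-|t|/R)G(t)\,dt$, we have $|\hat\pi_0-\bar\pi_0|\le\epsilon$ on $\mathcal A$, after decreasing $c$ in \eqref{eq:sup} if necessary.

Let $\overline\lfdr_j:=\min\{\bar\pi_0f_{s_j},h\}/h$, evaluated at $(X_j,s_j)$. On $\mathcal A_j$ its numerator and denominator are estimated within $C\epsilon$, so $|\widehat\lfdr_j-\overline\lfdr_j|\le C\sqrt\epsilon$. Hence $E|\widehat\lfdr_j-\overline\lfdr_j|\le CV^{-\kappa}$. Moreover
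\[
0\le\overline\lfdr_j-\lfdr_j^\circ\le(\bar\pi_0-\pi_0)\frac{f_{s_j}(X_j)}{h(X_j,s_j)},
\]
and the right side has expectation $\bar\pi_0-\pi_0$. Sum over $\Gamma$ and use \eqref{eq:oracle2}. The difference $\overline\lfdr_j-\lfdr_j^\circ$ is nonnegative, so it does not enter the one-sided bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{proof}
Put $r_0:=(1-\tau^2)/2$ and $v_0:=B^2/8$. For $\epsilon:=c_1/\sqrt{1+V}$ with $c_1$ small, put $r_1:=r_0+\epsilon$ and $v_1:=v_0+\epsilon\bar s^2$. Model $k\in\{0,1\}$ has $g_k=N(0,v_k)$ and $\Sigma_k=(1-r_k)I+r_k\mathbf 1\mathbf 1^T$. Both models satisfy (A1) and (A2), and $X\sim N(0,\Omega_k)$ with
\[
\Omega_k=v_kI+(1-r_k)\operatorname{diag}(s_j^2)+r_kss^T,\qquad
\Omega_1-\Omega_0=\epsilon\{\operatorname{diag}(\bar s^2-s_j^2)+ss^T\}.
\]
Since $\Omega_0\succeq v_0I$ and $\Omega_0\succeq r_0ss^T$,
\[
\big\|\Omega_0^{-1/2}(\Omega_1-\Omega_0)\Omega_0^{-1/2}\big\|_F\le\epsilon\big(2S\sqrt V/v_0+1/r_0\big)\le Cc_1 .
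\]
For small $c_1$ the Kullback--Leibler divergence is at most the square of this bound, and the total variation distance is at most $0.1$. As $d_W(g_0,g_1)\ge c\epsilon$, we get \eqref{eq:low2}.

The Bayes rule in model $k$ is $v_k\Omega_k^{-1}X$. Up to a matrix of rank one, $v_k\Omega_k^{-1}$ is diagonal with entries $v_k/\{v_k+(1-r_k)s_j^2\}$. Each entry increases by at least $c\epsilon$ from $k=0$ to $k=1$. So $(v_1\Omega_1^{-1}-v_0\Omega_0^{-1})\Omega_0^{1/2}$ has at least $p-2$ singular values exceeding $c\epsilon$. Under model $0$, the squared distance between the two rules stochastically dominates $c\epsilon^2\chi^2_{p-2}$. With probability at least $0.9$ it exceeds $c\epsilon^2p$, and then $\tilde\theta$ is at squared distance at least $c\epsilon^2p/4$ from one of the rules. Thus the probabilities in \eqref{eq:low1} under the two models add to at least $0.8$.

Without the reordering, take instead
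\[
Z_j=\sqrt{r_k}\,W/s_j+\sqrt{1-r_k/s_j^2}\;\varepsilon_j,\qquad v_1-v_0=r_1-r_0=c_1,
\]
with $W\sim N(0,1)$ independent of $\varepsilon$. Then $\Omega_k=\operatorname{diag}(v_0-r_0+s_j^2)+r_k\mathbf 1\mathbf 1^T$. The same argument applies with $\epsilon=c_1$.

For \eqref{eq:low3}, let $(q,q')$ be either $(0.1,0.3)$ or $(0.3,0.1)$. Draw $u$ uniformly from $[B/2,B]$, and set $\theta_j=u\xi_j$ with $\xi_j$ iid Bernoulli$(q)$. Set $Z_j=W_{\zeta_j}+\sqrt{1-r_0}\,\varepsilon_j$, with $\zeta_j$ iid Bernoulli$(q')$ and $W_0,W_1$ iid $N(0,r_0)$, all independent. Given $u$ and $\sum_j\zeta_j$, this satisfies (A1) and (A2) with $\pi_0=1-q$. With $u':=\bar s(W_1-W_0)$,
\[
X_j=u\xi_j+u'\zeta_js_j/\bar s+s_jW_0+s_j\sqrt{1-r_0}\,\varepsilon_j .
\]
The triple $(u,u',W_0)$ has density at least $c$ on $[B/2,B]^2\times[-1,1]$. On this set, compare the first model at $(u,u',W_0)$ with the second at $(u',u,W_0)$. Couple them by exchanging $\xi$ and $\zeta$. The conditional means of $X_j$ then differ by at most $B|s_j-\bar s|$, so the divergence is at most $CV$ by convexity.

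The Bretagnolle--Huber inequality $\int\min(dP,dP')\ge\frac12e^{-\KL(P\|P')}$, integrated over this set, shows that the two mixture laws of $X$ have overlap at least $ce^{-CV}$. Their null proportions differ by $0.2$, which gives \eqref{eq:low3}.
\end{proof}

\section{Gaps in correlated Gaussian samples}\label{app:gap}

Let $A$ be an order statistic of $U$, or the maximum of a fixed set of its coordinates. It is a $1$-Lipschitz function of a standard Gaussian vector. Hence $\Pr(A-EA\ge t)$ and $\Pr(A-EA\le-t)$ are at most $e^{-t^2/2}$.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Put $y:=\max\{EU_{(2k)},0\}$ and suppose $EU_{(k)}>y+13$. Fix an ordering of the coordinates, and let $M_i$ be the maximum of the first $i$. Then $EM_1=0$ and $EM_p>y+13$. Each increment $EM_{i+1}-EM_i$ is at most $\max_{j,j'}E(U_j-U_{j'})_+\le2/\sqrt{2\pi}<1$. So $EM_i\in[y+6,y+7]$ for some $i$. With probability at least $1-4e^{-9/2}>0.9$,
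\[
U_{(2k)}<y+3<M_i<y+10<U_{(k)} .
\]
Thus, for every fixed ordering, the running maximum visits the open interval $(U_{(2k)},U_{(k)})$ with probability above $0.9$.

Now fix $U$ and choose the ordering uniformly at random. With probability $1/2$, the first of the $2k$ largest coordinates to appear is among the $k$ largest. In that case the running maximum misses the interval. This contradicts Fubini's theorem.
\end{proof}

From now on put
\[
\rho:=1/V,\qquad T:=\min(H,1-H),\qquad \bar h:=h+\rho,\qquad \bar T:=T+\bar h .
\]

\begin{lemma}\label{lem:valley}
Let $\tau>0$, and let $g$ and $\eta$ be as in Theorem~\ref{thm:sharp}. There is an event $\mathcal E$, determined by $U$, of probability at least $1-\eta$, on which
\[
\bar T(x,s)\le\Lambda\bar h(x,s)\quad\text{for all }x\text{ and all }s\in[1,S],\qquad\text{where }\Lambda:=(\ell/\eta)^C .
\]
\end{lemma}
\begin{proof}
Let $t:=C\sqrt{\log(\ell/\eta)}$. Let $\mathcal E$ be the event that $\mu([-t,t])\ge1/2$ and that, for each power of two $k\in[\rho p/2,p]$, the $k$th largest coordinates of $U$ and $-U$ are within $t$ of their means. There are at most $C\ell$ such $k$. Markov's inequality and concentration give $\Pr(\mathcal E)\ge1-\eta$.

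For a distribution $\nu$ write $v_\nu(x):=\nu((-\infty,x])\,\nu((x,\infty))$. Put $r:=2(2t+13)$. We claim that on $\mathcal E$, for all $x$,
\begin{equation}\label{eq:vmu}
v_\mu(x)\le2\mu([x-r,x+r])+\rho .
\end{equation}
For $|x|\le r/2$ the right side is at least $1$. By symmetry it remains to consider $x>r/2$ with $\mu([x,\infty))>\rho$. Let $k$ be the power of two with $k\le p\,\mu([x,\infty))<2k$. Then $\rho p/2<k\le p/2$, and Proposition~\ref{prop:gap} gives
\[
U_{(2k)}<x\le U_{(k)}\le\max\{U_{(2k)},0\}+r/2 .
\]
As $x>r/2$, this forces $U_{(2k)}>0$. So $U_{(k)},\dots,U_{(2k)}$ all lie within $r/2$ of $x$, which proves \eqref{eq:vmu}.

The prior satisfies
\begin{equation}\label{eq:vg}
v_g(x)\le C\ell\,g([x-r,x+r])+\rho .
\end{equation}
If $g$ is supported in $[-B,B]$, this holds because $r\ge2B$ for large $V$. If $g$ is unimodal and $x$ is at or to the right of the mode, the intervals $(x+n,x+n+1]$, $n\ge0$, have nonincreasing mass. At most $2\ell+2$ of them meet $[-\ell,\ell]$, and the rest have total mass at most $\rho$. To the left of the mode, use the intervals $(x-n-1,x-n]$.

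Let $\nu$ be the law of $\theta+su$, for independent $\theta\sim g$ and $u\sim\mu$. The Efron--Stein inequality for $\I(\theta+su\le x)$, with \eqref{eq:vmu} and \eqref{eq:vg}, gives
\[
v_\nu(x)\le\int v_g(x-su)\,d\mu(u)+\int v_\mu\Big(\frac{x-\theta}s\Big)dg(\theta)\le C\ell\,\nu([x-Sr,x+Sr])+2\rho .
\]
Now $h(\cdot,s)$ is the density of $\nu*N(0,s^2\tau^2)$, so $\nu([x-Sr,x+Sr])\le Ce^{Cr^2}h(x,s)$. With $\Phi$ and $\varphi$ the standard normal CDF and density, $\Phi(-|y|)\le2\varphi(y)$. This gives $|H(x,s)-\nu((-\infty,x])|\le Ch(x,s)$. Hence $T\le2v_\nu+Ch$. Since $e^{Cr^2}$ is at most a power of $\ell/\eta$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Let $E_j$ denote expectation given $(U,\sigma(j),\theta_j,\varepsilon_j)$. This conditioning fixes $X_j$. Functions written without arguments are evaluated at $(x,s)=(X_j,s_j)$.

\begin{lemma}\label{lem:mse}
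Let $\tau>0$ and let the $s_j$ be evenly spread. With $\gamma:=\ell^C/V$, on the event $K(\mu)\le V$,
\[
E_j(\check h-h)^2\le\gamma\bar h,\qquad E_j(\check H-H)^2+E_j(\check D-D)^2\le\gamma\bar T .
\]
\end{lemma}
\begin{proof}
\emph{The weights.} Let $q$ be a polynomial of degree less than $m$. Markov's polynomial inequality states that $\|q'\|\le2m^2\|q\|/|I_s|$, in the supremum norm on $I_s$. So $|q|\ge\|q\|/2$ on a subinterval of length $|I_s|/(4m^2)$. By even spread, this subinterval contains at least $cp/\ell^4$ of the $s_i$. Hence
\[
\|q\|^2\le\frac{C\ell^4}p\sum_{i:\,s_i\in I_s}q(s_i)^2 .
\]
In particular the $q_k$ exist, and $\sum_kq_k^2\le C\ell^4/p$ on $I_s$. Using Markov's polynomial inequality again,
\begin{equation}\label{eq:weights}
|w_i|\le C\ell^4/p,\qquad |w_i'|\le C\ell^8/(p\delta).
\end{equation}
Also $|\psi|\le C\ell^4$. By construction, $\sum_iw_iq(s_i)=q(s)$, $\sum_iw_i'q(s_i)=q'(s)$ and $\int\psi q=q(0)$. We will use $V\le p\delta^2$ and $\delta\le S$.

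\emph{Nearby points.} The functions $H$ and $h$ are the averages of $\Phi(y)$ and $\varphi(y)/(s\tau)$ over $\theta\sim g$ and $u\sim\mu$, where $y=(x-\theta-su)/(s\tau)$. Let $y'$ be the corresponding value at a nearby real or complex point $(x',s')$. Then $s'\tau(y'-y)=(s-s')(\tau y+u)+x'-x$, and the same identity holds with the two points exchanged. So
\begin{equation}\label{eq:y}
|y'-y|\le C\big(|x'-x|+|s'-s|\big)\big(1+|u|+\min\{|y|,|y'|\}\big).
\end{equation}

First take real $x'$ with $|x'-x|\le\ell^{-2}$, and $s'\in I_s$. The set $|u|>\ell$ has $\mu$-mass at most $Ve^{-\ell^2/4}\le\rho$. Suppose $|u|\le\ell$. If $|y'|\le\ell$, then $|y'-y|\le C/\ell$, so $\varphi(y')\le C\varphi(y)$ and $\Phi(\pm y')\le C\Phi(\pm y)$. If $|y'|>\ell$, then $\varphi(y')$ and $\Phi(-|y'|)$ are at most $\rho$, and $y$ has the sign of $y'$. It follows that
\begin{equation}\label{eq:nearby}
h(x',s')\le C\bar h,\qquad H(x,s')\le C(H+\rho),\qquad 1-H(x,s')\le C(1-H+\rho).
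\end{equation}

Next take complex $(x',s')$ within a small constant distance of $(x,s)$. By \eqref{eq:y}, $|y'-y|\le d:=(1+|u|+|y|)/8$. Integrating $\varphi$ vertically from $\operatorname{Re}y'$ gives
\[
|\Phi(y')|\le1+d\exp(d^2-y^2/4)\le Ce^{u^2/4}.
\]
So $H$ is holomorphic on this neighborhood, and bounded there by $CK(\mu)\le CV$.

\emph{Bias.} Suppose first that each $X_i$ had density $h(\cdot,s_i)$. The three estimators are exact for polynomials of degree less than $m$, so their biases come from Taylor remainders. By Cauchy's estimates, the remainder of $H(x,\cdot)$ on $I_s$ is at most $CV(C\delta/\ell^2)^m\le\delta V^{-2}$. The remainder of $h$ on $[x-\ell^{-2},x+\ell^{-2}]\times I_s$ is at most $CV(C/\ell^2)^m\le V^{-2}$. By \eqref{eq:weights}, the biases would be at most $\ell^CV^{-2}$.

Under $E_j$, the term $i=j$ is a constant. Every other $X_i$ has a law within total variation distance $1/p$ of $h(\cdot,s_i)$, with density at most $2h(\cdot,s_i)$. These two changes move the means by at most $\ell^C/(p\delta)\le S\ell^C/V$. So each squared bias is at most $\ell^C\rho/V$.

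\emph{Variance.} Apply Lemma~\ref{lem:var} to the $p-1$ remaining terms. By \eqref{eq:weights} and \eqref{eq:nearby}, the variance of $\check h$ is at most $\ell^C\bar h/p$. For $\check H$ and $\check D$, replace $\I(X_i\le x)$ by $-\I(X_i>x)$ when $H>1/2$, which leaves the variances unchanged. Both variances are then at most $\ell^C\bar T/(p\delta^2)$. Adding the squared biases completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\tilde h:=\max(\check h,0)+\rho$ and $\check T:=\min(\check H,1-\check H)$. The event $\mathcal E$ of Lemma~\ref{lem:valley} is not observable. To apply \eqref{eq:oracle1} we use instead the observable set
\[
\Gamma:=\{j:\check T\le3\Lambda\tilde h\ \text{ at }(X_j,s_j)\}.
\]
By \eqref{eq:tweedie}, $D/h=-E[Z_j\mid X_j,U]$ and $\theta_j^\circ=X_j+s_jD/h$. Define the events
\[
\mathcal C_j:=\{K(\mu)\le V,\ |X_j|\le\ell,\ |D/h|\le\ell\},\qquad
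\mathcal H_j:=\{|\check h-h|\le\bar h/2,\ |\check H-H|\le\bar T/2\}.
\]
The first is determined by the variables on which $E_j$ conditions. By Markov's inequality and \eqref{eq:tails},
\begin{equation}\label{eq:bad}
\Pr(\mathcal C_j^c)\le C/V,\qquad E\big[(\check\theta_j-\theta_j^\circ)^2\I(\mathcal C_j^c)\big]\le C\ell^2/V .
\end{equation}
On $\mathcal C_j$, Lemma~\ref{lem:mse} and Chebyshev's inequality give $E_j\I(\mathcal H_j^c)\le8\gamma/\bar h$. Since $X_j$ has density $h(\cdot,s_j)$ given $U$,
\begin{equation}\label{eq:inverse}
E[\I(\mathcal C_j)/\bar h]\le2\ell .
\end{equation}

On $\mathcal H_j$ we have $\bar h/2\le\tilde h\le3\bar h/2$ and $|\check T-T|\le\bar T/2$. Therefore, on $\mathcal H_j$,
\begin{equation}\label{eq:sandwich}
\bar T\le\Lambda\bar h\quad\Longrightarrow\quad j\in\Gamma\quad\Longrightarrow\quad\bar T\le11\Lambda\bar h .
\end{equation}
On $\mathcal C_j$ we have $|\check\theta_j-\theta_j^\circ|\le2S\ell$, and on $\mathcal C_j\cap\mathcal H_j$ we have
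\[
|\check\theta_j-\theta_j^\circ|\le S\,\frac{|\check D-(D/h)\tilde h|}{\tilde h}\le\frac{2S}{\bar h}\big(|\check D-D|+\ell|\check h-h|+\ell\rho\big).
\]
Lemma~\ref{lem:mse} and the second implication in \eqref{eq:sandwich} now give, on $\mathcal C_j$,
\[
E_j\big[(\check\theta_j-\theta_j^\circ)^2\I(j\in\Gamma)\big]\le C\ell^2\Lambda\gamma/\bar h .
\]
Combining this with \eqref{eq:bad}, \eqref{eq:inverse} and \eqref{eq:oracle1},
\[
\frac1pE\sum_{j\in\Gamma}(\check\theta_j-\theta_j^*)^2\le C\ell^3\Lambda\gamma .
\]

It remains to treat $j\notin\Gamma$. By Lemma~\ref{lem:valley} and the first implication in \eqref{eq:sandwich},
\[
\Pr(\mathcal E,\ j\notin\Gamma)\le\Pr(\mathcal H_j^c)\le C\ell\gamma .
\]
We always have $|\check\theta_j-\theta_j^*|\le S(\ell+|E[Z_j\mid X]|)$. So \eqref{eq:tails} gives
\[
E\big[(\check\theta_j-\theta_j^*)^2\I(\mathcal E,\ j\notin\Gamma)\big]\le C\ell^3\gamma .
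\]
Altogether $E[\Reg(\check\theta)\I(\mathcal E)]\le(\ell/\eta)^C/V$. By Markov's inequality, the regret exceeds $\eta^{-1}(\ell/\eta)^C/V$ with probability at most $2\eta$. Replace $\eta$ by $\eta/2$ and enlarge $C$.
\end{proof}

\end{document}
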